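\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}

\title{Large monochromatic double stars in local edge colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\setlength{\parindent}{0in}
\setlength{\parskip}{.08in}
\noindent
Answering a question of Letzter \cite{letzter}, we prove that for $r\ge3$ every local $r$-colouring of $K_n$ has a monochromatic double star on at least $rn/(r^2-r+1)$ vertices. The extremal colourings are exactly the balanced blow-ups of projective planes of order $r-1$.

We also settle the three-colour case of a problem of Gy\'arf\'as \cite{survey} on subgraphs of small diameter: every $3$-colouring of $K_n$ has a monochromatic subgraph of diameter at most $3$ on at least $n/2$ vertices. Both the diameter and the order are best possible.
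\end{abstract}

\section{Introduction}
Every graph or its complement is connected. The multicolour form of this remark of Erd\H{o}s and Rado is a theorem of Gy\'arf\'as \cite{gyarfas}: if the edges of $K_n$ receive $r$ colours, then some monochromatic component has at least $n/(r-1)$ vertices. Blow-ups of affine planes of order $r-1$ attain the bound.

It is natural to ask how simple a connected subgraph of this order can be. The \emph{double star} at an edge $xy$ of colour $i$ is the tree formed by $xy$ and one edge of colour $i$ from $\{x,y\}$ to each other vertex that has such an edge. We count stars as double stars, and we assume throughout that $n\ge2$. The following problem appears in the survey of Gy\'arf\'as \cite{survey}; see also \cite{letzter}.

\begin{prob}\label{prob_global}
Let $r\ge3$. Must an $r$-coloured $K_n$ have a monochromatic subgraph of diameter at most $3$ on at least $n/(r-1)$ vertices? Can this subgraph be taken to be a double star?
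\end{prob}

Diameter $2$ is not enough \cite{fowler}. Ruszink\'o \cite{ruszinko} obtained the required order with diameter $5$. Letzter \cite{letzter} obtained it with diameter $4$, using a \emph{triple star}, that is, a tree dominated by a path on three vertices. For double stars, Gy\'arf\'as and S\'ark\"ozy \cite{double_star} proved the lower bound $\frac{(r+1)n+r-1}{r^2}$, and S\'ark\"ozy \cite{sarkozy} improved it slightly. Carlson, Martin, Peng and Ruszink\'o \cite{cmpr} studied the case $r=3$. They found a subgraph of diameter at most $3$ on at least $n/2$ vertices, unless all three colour classes are spanning and have diameter at most $4$. Our first result removes this exception.

\begin{thm}\label{thm_three}
Every $3$-edge-colouring of $K_n$ contains a monochromatic subgraph of diameter at most $3$ with at least $n/2$ vertices.
\end{thm}

In a \emph{local $r$-colouring} any number of colours may be used, provided that at most $r$ of them appear at each vertex. The basic examples come from a projective plane of order $r-1$. Split the vertices into $r^2-r+1$ equal parts, one for each point, and give the lines distinct colours. An edge between two parts receives the colour of the line through the two points. An edge inside a part receives the colour of any line through that point. We call the result a \emph{plane colouring}. All of its monochromatic components have $\frac{rn}{r^2-r+1}$ vertices, and each is spanned by a double star.

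Gy\'arf\'as and S\'ark\"ozy \cite{local} showed that every local $r$-colouring has a component of at least this order; see also F\"uredi \cite{furedi} for the dual statement about intersecting hypergraphs. In \cite{double_star} they showed that a double star of this order exists when $r=2$, and for general $r$ they found one on $\frac{(r+1)n+r-1}{r^2+1}$ vertices. Letzter \cite{letzter} reached the full bound with a triple star and asked the following.

\begin{prob}\label{prob_local}
Let $r\ge3$. Must a locally $r$-coloured $K_n$ have a monochromatic subgraph of diameter at most $3$ on at least $\frac{rn}{r^2-r+1}$ vertices? Can this subgraph be taken to be a double star?
\end{prob}

Our main result answers both questions for every $r\ge3$ and every $n$, and it determines the extremal colourings.

\begin{thm}\label{thm_local}
Let $r\ge3$. Every local $r$-colouring of $K_n$ contains a monochromatic double star with at least $\frac{rn}{r^2-r+1}$ vertices. It contains a strictly larger one unless it is a plane colouring.
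\end{thm}

The proofs in \cite{double_star,local,letzter} rest on a lemma of Mubayi \cite{mubayi} and of Liu, Morris and Prince \cite{lmp} about double stars in bipartite graphs. We use instead a theorem of Das \cite{das}: the largest Laplacian eigenvalue of a graph is at most the order of its largest double star. If all double stars are small, this gives one positive semidefinite quadratic form for each colour, and the sum of these forms is known. We evaluate them on functions with values in a regular simplex, and deduce that every vertex lies in components that are small and dense. For such components Das's bound can be sharpened, and the gain forces some component to have exactly the extremal order.

Theorem \ref{thm_three} is proved in section \ref{sec_three} and theorem \ref{thm_local} in section \ref{sec_local}. The two sections are independent and self-contained. Section \ref{sec_conclusion} discusses what our results leave unsettled.

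\section{Diameter three in edge colourings}\label{sec_three}

Call a $3$-coloured $K_4$ \emph{proper} if each colour forms a perfect matching in it.

\begin{lemma}\label{lem_k4}
Suppose that a $3$-coloured $K_n$ has no monochromatic double star with at least $n/2$ vertices, and let $K$ be a proper $K_4$ in it. Then some vertex outside $K$ is joined to all four vertices of $K$ in the same colour.
\end{lemma}

\begin{proof}
The double stars at the six edges of $K$ have total order less than $3n$, so some vertex $z$ lies in at most two of them. Each vertex of $K$ lies in three, so $z\notin K$. For $v\in K$, the vertex $z$ lies in the double star at the edge of $K$ that contains $v$ and has the colour of $zv$. Thus the edges of $K$ whose double stars contain $z$ cover $K$. There are at most two such edges, so they form a perfect matching. All four edges from $z$ to $K$ then have the colour of this matching.
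\end{proof}

\begin{proof}[Proof of theorem \ref{thm_three}]
Call the colours red, blue and green. We may assume that no monochromatic double star has $n/2$ or more vertices. It suffices to cover the vertex set by at most two monochromatic subgraphs of diameter at most $3$.

If the spanning red subgraph has diameter at most $3$ we are done. Otherwise take $x,y$ that are not joined by a red path of length at most $3$. Say that $xy$ is blue, and let $D$ be the vertex set of the double star at $xy$. The vertices outside $D$ fall into three sets:
\begin{itemize}
\item $P$, joined to $x$ in red and to $y$ in green;
\item $Q$, joined to $x$ in green and to $y$ in red;
\item $R$, joined to both $x$ and $y$ in green.
\end{itemize}
There is no red edge between $P$ and $Q$. If $P$ or $Q$ is empty, then $D$ and a green star form the required cover. So assume that both are nonempty.

Suppose first that every vertex of $P$ has a green neighbour in $Q\cup R$, and every vertex of $Q$ has a green neighbour in $P\cup R$. In the green graph on $\{x,y\}\cup P\cup Q\cup R$, each vertex other than $x,y$ is adjacent to one of them and within distance $2$ of both. This graph therefore has diameter at most $3$, and together with $D$ it covers all vertices. (A similar cover is used for bipartite graphs in \cite{dgs}.)

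By symmetry, it remains to consider the case where some $p\in P$ has no green neighbour in $Q\cup R$. For each $q\in Q$ the edge $pq$ is blue, so $\{x,y,p,q\}$ is a proper $K_4$. Let $z_q$ be the vertex given by lemma \ref{lem_k4}. Its four edges are not red, by the choice of $x$ and $y$. They are not green, since then $z_q$ would be a green neighbour of $p$ in $R$. Hence they are blue, and $z_q\in D$.

Now consider the blue graph on $D\cup Q\cup\{p\}$. The set $Q\cup\{p\}$ is spanned by a blue star. Each of its vertices is within distance $2$ of both $x$ and $y$, and so within distance $3$ of all of $D$. Thus this graph has diameter at most $3$. The remaining vertices lie in $P\cup R$, and the green star at $y$ covers them.
\end{proof}

\section{Double stars in local edge colourings}\label{sec_local}

Fix $r\ge3$ and put $N=r^2-r+1$. Throughout this section we consider a local $r$-colouring of $K_n$ in which every monochromatic double star has at most $rn/N$ vertices. We shall show that it is a plane colouring.

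We first normalize the problem. Give each monochromatic component its own colour, so that every colour is connected. At each vertex add a loop, in one of the colours already present there. Finally, give each vertex weight $N/n$. We write $\mu(A)$ for the weight of a set $A$, and we write weighted sums as integrals. Thus the vertex set $V$ has weight $N$. The weight of an edge is the product of the weights of its ends.

Let $S(x)$ be the set of colours at $x$, and let $C_i=\{x: i\in S(x)\}$. For $x\in C_i$ let $\Gamma_i(x)$ be the neighbourhood of $x$ in colour $i$. Because of the loop, the sets $\Gamma_i(x)$ with $i\in S(x)$ partition $V$. Our assumption now reads
\begin{equation}\label{eq_star}
\mu\big(\Gamma_i(x)\cup\Gamma_i(y)\big)\le r\qquad\text{whenever }y\in\Gamma_i(x).
\end{equation}
Define
\[
d_i(x)=\mu(\Gamma_i(x)),\qquad e_i(x)=r-d_i(x)\ge0,\qquad \eta_i=\mu(C_i)-r .
\]
Since $r(r-1)<N$, every vertex has exactly $r$ colours, and $\sum_{i\in S(x)}e_i(x)=r-1$. We call the colour $i$, or the set $C_i$, a \emph{line} if $\eta_i=0$.

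Let $E_i$ be the set of ordered pairs joined in colour $i$. For a function $f$ from $V$ to a Euclidean space, set
\[
L_i(f)=\frac12\iint_{E_i}\|f(x)-f(y)\|^2,\qquad M_i(f)=r\int_{C_i}\|f\|^2-L_i(f).
\]
Every pair has exactly one colour, so $\sum_iL_i(f)=N\int\|f\|^2-\|\int f\|^2$. Hence
\begin{equation}\label{eq_sum}
\sum_iM_i(f)=(r-1)\int\|f\|^2+\Big\|\int f\Big\|^2 .
\end{equation}

Part (a) of the next lemma is the theorem of Das \cite{das}. We give a proof that also yields the two refinements we need.

\begin{lemma}\label{lem_das}
Let $i$ be a colour and let $f$ be a real function on $V$.
\begin{enumerate}
\item[(a)] $M_i(f)\ge0$.
\item[(b)] If $\eta_i\ge0$, $a>0$, and $e_i(x)\le a$ for all $x\in C_i$, then
\[
M_i(f)\ge\eta_i\Big(\frac{r}{2a+\eta_i}-1\Big)\int_{C_i}f^2 .
\]
\item[(c)] If $M_i(f)=0$, then $\int_{\Gamma_i(x)}(f(x)-f(y))\,dy=rf(x)$ for all $x\in C_i$. Moreover, if $f(x)\ne f(y)$ and $x,y$ have a common neighbour in colour $i$, then $xy$ has colour $i$.
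\end{enumerate}
\end{lemma}

\begin{proof}
We work on $C_i$. Let $\Delta g(x)=\int_{\Gamma_i(x)}(g(x)-g(y))\,dy$ be the Laplacian of colour $i$, so that $L_i(g)=\int g\,\Delta g$. Write $p(x,y)=\mu(\Gamma_i(x)\cap\Gamma_i(y))$ and $\delta(x,y)=(g(x)-g(y))^2$. Since
\[
2(g(x)-g(y))(g(x)-g(z))=\delta(x,y)+\delta(x,z)-\delta(y,z),
\]
integrating over $x$ and over $y,z\in\Gamma_i(x)$ gives
\[
\int(\Delta g)^2=\frac12\iint_{E_i}\big(d_i(x)+d_i(y)-p(x,y)\big)\,\delta(x,y)-\frac12\iint_{C_i^2\setminus E_i}p(x,y)\,\delta(x,y).
\]
The bracket is at most $r$ by \eqref{eq_star}. So if $\Delta g=\lambda g$ and $\int g^2=1$, then
\begin{equation}\label{eq_eigen}
\lambda(r-\lambda)\ge\frac12\iint_{C_i^2\setminus E_i}p(x,y)\,\delta(x,y)\ge0.
\end{equation}
Thus all eigenvalues are at most $r$, which is (a). If $M_i(f)=0$ it follows that $\Delta f=rf$, and \eqref{eq_eigen} with $\lambda=r$ gives the rest of (c).

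For (b), let $\lambda=r-\kappa$ be the largest eigenvalue and let $g$ be a corresponding unit eigenfunction. As $\lambda>0$ we have $\int g=0$, and therefore
\[
\frac12\iint_{C_i^2\setminus E_i}\delta(x,y)=\mu(C_i)-\lambda=\eta_i+\kappa .
\]
Also $p(x,y)\ge2(r-a)-\mu(C_i)=r-2a-\eta_i$ for all $x,y\in C_i$. By \eqref{eq_eigen},
\[
r\kappa\ge\lambda\kappa\ge(r-2a-\eta_i)(\eta_i+\kappa).
\]
This rearranges to $\kappa\ge\eta_i(r-2a-\eta_i)/(2a+\eta_i)$, as required.
\end{proof}

Expanding in an orthonormal basis and using (a), we see that for every vector-valued $f$ and every unit vector $c$,
\begin{equation}\label{eq_proj}
M_i(f)\ge M_i(\langle f,c\rangle)\ge0 .
\end{equation}

Our first test function takes two values. It recasts the argument of \cite{local} as an identity.

\begin{lemma}\label{lem_cut}
Suppose that $C_i\ne V$, and put
\[
\alpha=\frac{\mu(C_i)}{r}=1+\frac{\eta_i}{r},\qquad \beta=\frac{N-\mu(C_i)}{r-1}=r-1-\frac{\eta_i}{r-1}.
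\]
Let $f$ equal $\beta$ on $C_i$ and $-\alpha$ elsewhere. Then
\[
\sum_{j\ne i}M_j(f)=\alpha\beta(\alpha+\beta)\eta_i .
\]
In particular, $\eta_i\ge0$ for every colour $i$.
\end{lemma}

\begin{proof}
We have $\int f=\alpha\beta$, $\int f^2=r\alpha\beta^2+(r-1)\alpha^2\beta$ and $M_i(f)=r^2\alpha\beta^2$. By \eqref{eq_sum},
\[
\sum_{j\ne i}M_j(f)=\alpha\beta\big((r-1)^2\alpha-r\beta+\alpha\beta\big).
\]
Now substitute $(r-1)^2=(r-1)\beta+\eta_i$ in the first term and $r=r\alpha-\eta_i$ in the second. The last assertion follows from lemma \ref{lem_das}(a), and it is trivial when $C_i=V$.
\end{proof}

In the next two proofs we fix a vertex $v$, label its colours $1,\dots,r$, and write $V_i=\Gamma_i(v)$, $d_i=d_i(v)$ and $e_i=e_i(v)$. By \eqref{eq_star}, the neighbours in colour $i$ that a vertex of $V_i$ has outside $V_i$ weigh at most $e_i$. Hence
\begin{equation}\label{eq_boundary}
\text{the edges of colour $i$ leaving $V_i$ have total weight at most $d_ie_i$.}
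\end{equation}

\begin{lemma}\label{lem_degree}
For every vertex $v$ and every $i\in S(v)$ we have $e_i(v)\le 2(r-1)/r$.
\end{lemma}

\begin{proof}
We bound $e_r$. Take unit vectors $c_1,\dots,c_{r-1}$ with pairwise inner products $-1/(r-2)$. Let $f=c_i$ on $V_i$ for $i<r$, and $f=0$ on $V_r$.

Fix $i<r$. Then $\langle f,c_i\rangle=g-h$, where $g$ is the indicator of $V_i$, the function $h$ vanishes on $V_i$, and $0\le h\le1/(r-2)$. Write $M_i(\cdot,\cdot)$ for the symmetric bilinear form associated with $M_i$. By \eqref{eq_boundary}, $M_i(g)\ge rd_i-d_ie_i=d_i^2$ and $M_i(g,h)\le d_ie_i/(r-2)$. Using \eqref{eq_proj} and $M_i(h)\ge0$, we get
\[
M_i(f)\ge d_i^2-\frac{2d_ie_i}{r-2}=\frac{rd_i^2-2rd_i}{r-2}.
\]
Put $s=\sum_{i<r}d_i$ and $q=\sum_{i<r}d_i^2$. Then \eqref{eq_sum} gives
\[
\frac{rq-2rs}{r-2}\le(r-1)s+\frac{(r-1)q-s^2}{r-2},
\]
that is, $q+s^2\le(r^2-r+2)s$. Since $q\ge s^2/(r-1)$, we obtain $s\le(r-1)^2+2(r-1)/r$. Finally, $s=N-d_r=(r-1)^2+e_r$.
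\end{proof}

For $i\in S(v)$ define
\[
\psi_i(v)=\eta_i+e_i(v)^2+(r-2)\,\eta_i\max\{0,\ r-2e_i(v)-\eta_i\}.
\]

\begin{lemma}\label{lem_vertex}
For every vertex $v$ we have $\sum_{i\in S(v)}\psi_i(v)\le(r-1)^2$.
\end{lemma}

\begin{proof}
This time take unit vectors $c_1,\dots,c_r$ with pairwise inner products $-1/(r-1)$, and let $f=c_i$ on $V_i$ for all $i$. Write $\xi_i=\mu(C_i\setminus V_i)=e_i+\eta_i$. We bound $M_i(f)$ in two ways.

First, $\langle f,c_i\rangle$ equals $1$ on $V_i$ and $-1/(r-1)$ elsewhere. By \eqref{eq_proj} and \eqref{eq_boundary},
\[
M_i(f)\ge m_i:=rd_i+\frac{r\xi_i-r^2d_ie_i}{(r-1)^2}.
\]
Second, $\|c_j-c_k\|^2=2r/(r-1)$ for $j\ne k$. The set $C_i\setminus V_i$ is divided among $r-1$ of the sets $V_j$, so the edges inside it that join different sets $V_j$ weigh at most $\frac{r-2}{2(r-1)}\xi_i^2$. Therefore
\begin{align*}
M_i(f)&\ge r(d_i+\xi_i)-\frac{2r}{r-1}\Big(d_ie_i+\frac{r-2}{2(r-1)}\xi_i^2\Big)\\
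&=m_i+\frac{r(r-2)}{(r-1)^2}\big(r\xi_i-\xi_i^2-d_ie_i\big)
=m_i+\frac{r(r-2)}{(r-1)^2}\,\eta_i(r-2e_i-\eta_i).
\end{align*}

Let $b=\sum_id_ie_i=r(r-1)-\sum_ie_i^2$. Then $\sum_id_i^2=rN-b$, and the right-hand side of \eqref{eq_sum} is
\[
(r-1)N+\frac{r(rN-b)-N^2}{r-1}=rN-\frac{rb}{r-1}.
\]
Insert the better of the two bounds for each $i\in S(v)$, cancel $rN$, and multiply by $(r-1)^2/r$. The result is
\[
\sum_i\xi_i+(r-2)\sum_i\eta_i\max\{0,\ r-2e_i-\eta_i\}\le b .
\]
As $\sum_i\xi_i=r-1+\sum_i\eta_i$, this is the required inequality.
\end{proof}

Call a colour $i$ \emph{small} if $\eta_i<1/(r-2)$, and \emph{large} otherwise. If $i\in S(v)$ is large, then
\begin{equation}\label{eq_large}
\psi_i(v)\ge r-2e_i(v)+e_i(v)^2\ge r-1 .
\end{equation}
By lemma \ref{lem_vertex}, every vertex has a small colour. If there is no line then all the numbers $\psi_i(v)$ are positive, and every vertex has at least two small colours.

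We now show that a line exists. The case $r=3$ needs a separate argument.

\begin{lemma}\label{lem_line}
If $r\ge4$, then some colour is a line.
\end{lemma}

\begin{proof}
Suppose not. Let colour $1$ minimize $\eta_i$ and put $\eta=\eta_1$. Then $0<\eta<1/(r-2)$, so $C_1\ne V$. By lemmas \ref{lem_das}(b) and \ref{lem_degree}, every colour $j$ and every real function $f$ satisfy
\[
M_j(f)\ge\kappa(\eta_j)\int_{C_j}f^2,\qquad\text{where}\quad\kappa(t)=t\Big(\frac{r}{4-4/r+t}-1\Big).
\]

Suppose that every vertex has at least $k$ small colours, and that $\kappa(\eta_j)\ge\gamma\eta$ for every small colour $j$, where $\gamma>0$. Take $f,\alpha,\beta$ from lemma \ref{lem_cut} for colour $1$. Each vertex of $C_1$ has at least $k-1$ small colours other than $1$, and each other vertex has at least $k$. Hence
\[
\gamma\eta\big((k-1)r\alpha\beta^2+k(r-1)\alpha^2\beta\big)\le\alpha\beta(\alpha+\beta)\eta .
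\]
Since $\alpha\ge1$ and $\alpha+\beta\le r$, it follows that
\begin{equation}\label{eq_final}
\gamma\Big((k-1)\beta+\frac{k(r-1)}{r}\Big)\le1 .
\end{equation}

If $r\ge5$, then $4-4/r+1/(r-2)\le3r/4$. We may thus take $k=2$ and $\gamma=1/3$. As $\beta>3$, this contradicts \eqref{eq_final}.

Let $r=4$. Then $\kappa(t)=t(1-t)/(3+t)$, small colours have $\eta_j<1/2$, and $\beta>17/6$. If every vertex has at least three small colours, take $k=3$ and $\gamma=1/7$. The left-hand side of \eqref{eq_final} then exceeds $95/84$, a contradiction.

Otherwise some vertex $v$ has two large colours and two small ones. By \eqref{eq_large} and lemma \ref{lem_vertex}, one of its small colours $j$ satisfies
\[
\frac32\ge\psi_j(v)\ge 9\eta_j-6\eta_j^2+\big(e_j(v)-2\eta_j\big)^2 .
\]
Since $9t-6t^2>3/2$ on $[1/5,1/2]$, we have $\eta\le\eta_j<1/5$. So $\kappa(\eta)\ge\eta/4$ and $\kappa(1/2)=1/14>\eta/4$. The function $\kappa(t)=4-t-12/(3+t)$ is concave, and therefore it is at least $\eta/4$ on all of $[\eta,1/2]$. Take $k=2$ and $\gamma=1/4$. The left-hand side of \eqref{eq_final} exceeds $13/12$, again a contradiction.
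\end{proof}

\begin{lemma}\label{lem_line_three}
If $r=3$, then some colour is a line.
\end{lemma}

\begin{proof}
Suppose not. Here $N=7$, $\sum_i\mu(C_i)=21$, and $\mu(C_i)>3$ for all $i$. So there are at most six colours. At every vertex $v$ we have $\sum_ie_i(v)^2\ge4/3$, so lemma \ref{lem_vertex} gives $\sum_{i\in S(v)}\mu(C_i)\le35/3$. Integrating over $v$ yields $\sum_i\mu(C_i)^2\le245/3<21^2/5$. By the Cauchy--Schwarz inequality there are more than five colours, so there are exactly six.

We claim that
\begin{equation}\label{eq_pairs}
\mu(C_i\cap C_j)>1\qquad\text{for all }i\ne j .
\end{equation}
Suppose that $w=\mu(C_i\cap C_j)\le1$. The sets $A=C_i\setminus C_j$ and $B=C_j\setminus C_i$ are then nonempty. Let $f$ equal $\mu(B)$ on $A$, $-\mu(A)$ on $B$, and $0$ elsewhere. We have $M_i(f)\ge(3-w)\int_Af^2$ and $M_j(f)\ge(3-w)\int_Bf^2$, while \eqref{eq_sum} gives $M_i(f)+M_j(f)\le2\int f^2$. So $w=1$ and equality holds throughout. This means that all edges between $A$ and $C_i\cap C_j$ have colour $i$. But then a double star spans $C_i$, contradicting $\mu(C_i)>3$. This proves \eqref{eq_pairs}.

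Call the triples $S(v)$ \emph{types}. Any two types intersect. No pair of colours meets all the types: if $\{1,2\}$ did, then $C_1\cap C_2$ and the six sets $C_i\cap C_j$ with $3\le i<j\le6$ would be pairwise disjoint, contrary to \eqref{eq_pairs}.

Let $Y$ be the set of vertices of a given type $T$, and let $v\in Y$. By the previous paragraph, for each $i\in T$ there is a vertex $x$ with $S(x)\cap T=\{i\}$. All edges from $x$ to $Y$ have colour $i$, so $\mu(Y\cup\Gamma_i(v))\le3$ by \eqref{eq_star}. Summing over $i\in T$ gives $7+2\mu(Y)\le9$, that is, $\mu(Y)\le1$.

By \eqref{eq_pairs}, each of the fifteen pairs of colours therefore lies in at least two types. There are at most ten types, since no two are complementary. So there are exactly ten, and each pair lies in exactly two. For each colour $i$, the pairs $T\setminus\{i\}$ with $i\in T$ form a $2$-regular graph on the other five colours, which must be a $5$-cycle.

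Choose one representative vertex of each type. For a type $T=\{i,j,k\}$, let $v_{ij}$ represent the other type containing $\{i,j\}$, and define $v_{ik}$ and $v_{jk}$ likewise. In the $5$-cycle of colour $i$, the vertices $v_{ij}$ and $v_{ik}$ correspond to the two edges next to $jk$. These edges are disjoint, so $v_{ij}v_{ik}$ has colour $i$. Let $D(T,i)$ be the double star at $v_{ij}v_{ik}$. Every edge of the $5$-cycle other than $jk$ is disjoint from one of those two edges. Hence $D(T,i)$ contains every vertex of $C_i$ whose type is not $T$.

We have defined thirty double stars. A vertex $z$ of type $T=\{i,j,k\}$ lies in the twelve double stars $D(T',\ell)$ with $T'\ne T$ and $\ell\in T\cap T'$. The edge $zv_{ij}$ has colour $i$ or $j$, so $z$ lies in $D(T,i)$ or $D(T,j)$. The same holds for the other two pairs in $T$, so $z$ lies in at least two of $D(T,i)$, $D(T,j)$, $D(T,k)$. The thirty double stars thus have total weight at least $14\cdot7>30\cdot3$, contradicting \eqref{eq_star}.
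\end{proof}

\begin{proof}[Proof of theorem \ref{thm_local}]
It suffices to show that the colouring fixed at the start of this section is a plane colouring. By lemmas \ref{lem_line} and \ref{lem_line_three}, a line exists.

Let $U=C_i$ be any line. The function $f$ of lemma \ref{lem_cut} equals $r-1$ on $U$ and $-1$ elsewhere, and $M_j(f)=0$ for all $j\ne i$. Fix $j\neq i$ and put $A=C_j\cap U$ and $B=C_j\setminus U$. Lemma \ref{lem_das}(c) gives the following two facts about the graph of colour $j$.
\begin{enumerate}
\item[(i)] The neighbours in $B$ of each vertex of $A$ have weight $r-1$. The neighbours in $A$ of each vertex of $B$ have weight $1$.
\item[(ii)] If $x\in A$ and $y\in B$ have a common neighbour, then they are adjacent.
\end{enumerate}
By (i), $\mu(B)=(r-1)\mu(A)>0$. If all edges between $A$ and $B$ have colour $j$, then $\mu(A)=1$ and $j$ is a line. Otherwise take $x\in A$ and $y\in B$ that are not adjacent in colour $j$. Their neighbourhoods in $B$ are disjoint by (ii), so lemma \ref{lem_degree} gives
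\[
\mu(C_j)=\frac{r}{r-1}\,\mu(B)\ge\frac{r}{r-1}\big((r-1)+(d_j(y)-1)\big)\ge2r-2 ,
\]
and $j$ is large. Thus every small colour is a line. Since every vertex has a small colour, the lines cover $V$.

Call two vertices \emph{equivalent} if they lie on the same lines. We next show that every colour is a line. Suppose that $j$ is not, and consider adjacency in colour $j$. By (ii), inequivalent vertices with a common neighbour are adjacent. Also, for any $x,y\in C_j$, the vertex $x$ has a neighbour that is equivalent to neither $x$ nor $y$. Indeed, if some line contains both, then by (i) $x$ has a neighbour outside it. If not, take lines $U\ni x$ and $U'\ni y$. The neighbours of $x$ outside $U$ have weight $r-1$, and those in $U'$ have weight $1$, so some neighbour lies on neither line.

Suppose that $x_0x_1x_2x_3$ is a shortest path between its ends in colour $j$. Then $x_0$ is equivalent to $x_2$, and $x_1$ to $x_3$. Let $z$ be a neighbour of $x_1$ that is equivalent to neither $x_1$ nor $x_2$. Then $z$ is adjacent to $x_0$ and $x_2$, and hence also to $x_3$, which gives a shorter path. Since colour $j$ is connected, it therefore has diameter at most $2$. So any two inequivalent vertices of $C_j$ are adjacent, and the double star at such a pair spans $C_j$. This gives $\mu(C_j)\le r$, a contradiction.

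All colours are now known to be lines. We saw above that for any two lines $U$ and $C_j$ we have $\mu(C_j\cap U)=1$, and that all edges between $C_j\cap U$ and $C_j\setminus U$ have colour $j$. So two inequivalent vertices lie on exactly one common line, namely the colour of the edge between them. Hence the intersection of two lines is a single equivalence class. Each class lies on $r$ lines, and so has weight $1$, and each line consists of $r$ classes. Thus the classes and the lines form a projective plane of order $r-1$. Any two lines meet, so they had different colours before we split the colours into components. The original colouring is therefore a plane colouring.
\end{proof}

\section{Concluding Remarks}\label{sec_conclusion}
Theorem \ref{thm_local} settles problem \ref{prob_local} completely. For problem \ref{prob_global} we have treated only the diameter question with three colours. In particular, we do not know whether every $3$-colouring of $K_n$ has a monochromatic double star on $n/2$ vertices.

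A count of triangles gives $(7/15-o(1))n$, compared with the $4n/9$ of \cite{double_star}. Let $t_k$ be the proportion of triangles with exactly $k$ colours. Counting pairs of equally coloured edges at a vertex gives $t_1+t_2/3\ge1/3-o(1)$. Balogh, Hu, Lidick\'y, Pfender, Volec and Young \cite{rainbow} proved that $t_3\le2/5+o(1)$, so $t_1+t_2\ge3/5-o(1)$. The double star at a random edge has expected order $(t_1+2t_2/3+o(1))n$, and averaging the two inequalities gives the bound.

When there is no projective plane of order $r-1$, F\"uredi's theorem \cite{furedi} gives a monochromatic component on at least $n/(r-1)$ vertices in every local $r$-colouring. For these $r$ the bound in theorem \ref{thm_local} is strict. Is there always a double star on $n/(r-1)$ vertices?

\begin{thebibliography}{99}

\bibitem{rainbow}
J.~Balogh, P.~Hu, B.~Lidick\'y, F.~Pfender, J.~Volec and M.~Young, Rainbow triangles in three-colored graphs, \emph{J. Combin. Theory Ser. B} 126 (2017), 83--113.

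\bibitem{cmpr}
E.~Carlson, R.~R.~Martin, B.~Peng and M.~Ruszink\'o, Large monochromatic components of small diameter, \emph{J. Graph Theory} 99 (2022).

\bibitem{das}
K.~C.~Das, An improved upper bound for Laplacian graph eigenvalues, \emph{Linear Algebra Appl.} 368 (2003), 269--278.

\bibitem{dgs}
L.~DeBiasio, A.~Gy\'arf\'as and G.~N.~S\'ark\"ozy, Bounded diameter covering of $2$-colored complete bipartite graphs, arXiv:2608.25081.

\bibitem{fowler}
T.~Fowler, Finding large monochromatic diameter two subgraphs, arXiv:math/9908170.

\bibitem{furedi}
Z.~F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, \emph{Combinatorica} 1 (1981), 155--162.

\bibitem{gyarfas}
A.~Gy\'arf\'as, Partition coverings and blocking sets in hypergraphs (in Hungarian), \emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.} 71 (1977).

\bibitem{survey}
A.~Gy\'arf\'as, Large monochromatic components in edge colorings of graphs: a survey, in \emph{Ramsey Theory: Yesterday, Today, and Tomorrow}, Birkh\"auser, 2011, 77--96.

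\bibitem{local}
A.~Gy\'arf\'as and G.~N.~S\'ark\"ozy, Size of monochromatic components in local edge colorings, \emph{Discrete Math.} 308 (2008), 2620--2622.

\bibitem{double_star}
A.~Gy\'arf\'as and G.~N.~S\'ark\"ozy, Size of monochromatic double stars in edge colorings, \emph{Graphs Combin.} 24 (2008), 531--536.

\bibitem{letzter}
S.~Letzter, Large monochromatic triple stars in edge colourings, \emph{J. Graph Theory} 80 (2015), 323--328; arXiv:1310.4666.

\bibitem{lmp}
H.~Liu, R.~Morris and N.~Prince, Highly connected monochromatic subgraphs of multicolored graphs, \emph{J. Graph Theory} 61 (2009), 22--44.

\bibitem{mubayi}
D.~Mubayi, Generalizing the Ramsey problem through diameter, \emph{Electron. J. Combin.} 9 (2002).

\bibitem{ruszinko}
M.~Ruszink\'o, Large components in $r$-edge-colorings of $K_n$ have diameter at most five, \emph{J. Graph Theory} 69 (2012), 337--340.

\bibitem{sarkozy}
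G.~N.~S\'ark\"ozy, Improved monochromatic double stars in edge colorings, \emph{Graphs Combin.} 38 (2022).

\end{thebibliography}

\end{document}
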